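\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Gtwo}{\operatorname{G}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Gr}{Gr}

\title{\bf Tropical Geometry of $\mathbf{G_2}$\\ over Every Valued Field}
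\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the tropical Grassmannian and the tropical flag variety of type $\Gtwo$ over every valued field, together with all initial degenerations. Joswig, Kuehn, Sturmfels and Vall\'ee computed these tropical varieties for trivial valuations. Our proof is by hand, and the tropical varieties depend only on the valuation of $2$. Over $2$-adic fields they are not fans, and they sweep out the missing cells of the Dressians. We also confirm the expectation of those authors that, in characteristic zero, the tropical hexagon map extends from the dominant region to all pairs of flags.
\end{abstract}

\section{Introduction}

The split group $\Gtwo\subset\operatorname{SL}_7$ is the stabilizer of the trilinear form $\Phi=e_{123}+e_{456}+e_{147}+e_{257}+e_{367}$. Its Grassmannian $\cG\subset\Gr(2,7)$ is the fivefold of lines in $\PP^6$ whose Pl\"ucker coordinates satisfy
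\begin{equation}\label{eq:linear}
\begin{gathered}
p_{23}=-p_{47},\quad p_{13}=p_{57},\quad p_{12}=-p_{67},\qquad
p_{56}=p_{17},\quad p_{46}=-p_{27},\quad p_{45}=p_{37},\\
p_{14}+p_{25}+p_{36}=0.
\end{gathered}
\end{equation}
These lines cover the quadric $\cQ=\{x_1x_4+x_2x_5+x_3x_6=x_7^2\}$. The flag variety $\cF\subset\cQ\times\cG$ consists of the pairs $(x,p)$ with $x\in p$. The diagonal torus $T\subset\Gtwo$ has rank two. The Weyl group acts by signed permutations. It permutes $(1,2,3)$ and $(4,5,6)$ simultaneously, and it swaps these two triples.

Joswig, Kuehn, Sturmfels and Vall\'ee \cite{JKSV} tropicalized $\cG$ and $\cF$. We use their conventions and set $d_{ij}=-\val(p_{ij})$. A \emph{$\Gtwo$-tree} is a phylogenetic tree $d\in\trop(\Gr(2,7))$, as in \cite{SS}, that satisfies the tropicalizations of the seven equations \eqref{eq:linear}. These trees form the \emph{$\Gtwo$-Dressian}. A \emph{decorated} tree has one more leaf $8$, the \emph{apple}, with $d_{i8}=-\val(x_i)$. Modulo lineality, the Dressian consists of $236$ polygons and three tetrahedra. The main theorems of \cite{JKSV} are proved by computer, for ground fields with trivial valuation. In characteristic $\neq2$, the tropical variety $\trop(\cG)$ retains the boundary of each tetrahedron. In characteristic $2$, it retains instead the six triangles that join the center to the edges.

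This paper treats an arbitrary field $\KK$ with a valuation $\val\colon\KK\to\RR\cup\{\infty\}$. A tree in a tetrahedron has four inner edge lengths $\ell_1,\ldots,\ell_4\geq0$. We prove that the only condition for lifting a $\Gtwo$-tree, with or without an apple, is that
\begin{equation}\label{eq:min}
\min\{\,\val(2),\,2\ell_1,\,2\ell_2,\,2\ell_3,\,2\ell_4\,\}\ \text{ is attained at least twice.}
\end{equation}
The two answers in \cite{JKSV} are the extreme cases $\val(2)=0$ and $\val(2)=\infty$.

The paper is organized as follows. Section~\ref{sec:triangles} identifies a general point of $\cG$, modulo $T$, with two similar triangles on the affine line. This uses the classical passage from $\Gr(2,n)$ to points on a line \cite{Kapranov}, and it replaces the ideal of $\cG$ by one quadric. Section~\ref{sec:main} contains our main result, Theorem~\ref{thm:main}. Its proof also yields Theorem~\ref{thm:initial}, which describes all initial degenerations. They are smooth and irreducible except over two cones of snowflakes. Section~\ref{sec:mixed} turns to mixed characteristic. There we find that every $\Gtwo$-tree lifts over some valued field.

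Two opposite flags determine a hexagon. This map was tropicalized in \cite[Theorem~9.1]{JKSV}, in characteristic zero, when both flags lie in the \emph{dominant region}. That region comprises $1311$ of the $2714$ maximal cones of $\trop(\cF)$, and the authors expected the restriction to be unnecessary. Theorem~\ref{thm:hexagon} in Section~\ref{sec:hexagons} removes it. The hard case is a pair of snowflakes, which we settle in Section~\ref{sec:snowflakes}.

Initial degenerations of homogeneous spaces of other types were studied in \cite{Tevelev,Corey,CL,CO}. In particular, Corey and Luber \cite{CL} found a smooth one with two components for $\Gr(3,8)$. The cubic \eqref{eq:cubic} below, the multiplicity two of the snowflake cones in characteristic zero, and the formulas for the hexagon map are due to \cite{JKSV}. We rely on the computations in \cite{JKSV} only for counting cells, in Corollary~\ref{cor:mixed}.

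\section{Similar Triangles}\label{sec:triangles}

Tropical varieties do not change under extension of the valued field. We therefore work over a complete algebraically closed field $\LL\supset\KK$ with value group $\RR$. We write $\cO\supset\mm$ for its valuation ring and maximal ideal, $\Bbbk$ for its residue field, and $|a|=\exp(-\val a)$. Initial degenerations are taken inside the torus. They are nonempty exactly at the points of the tropical variety \cite[Theorem~3.2.3]{MS}.

Let $p$ be a Pl\"ucker vector with nonzero coordinates, and let $x$ be a point with nonzero coordinates on the line $p$. The Pl\"ucker relations and incidence relations say that
\begin{equation}\label{eq:param}
p_{i7}=-\tau_i,\qquad p_{ij}=\tau_i\tau_j(z_i-z_j),\qquad x_i=x_7\,\tau_i(z_i-z_8)\qquad(1\leq i,j\leq6).
\end{equation}
Here $z_1,\ldots,z_6,z_8$ are distinct points on the affine line, unique up to translation. We name the sides of the triangles $(z_1,z_2,z_3)$ and $(z_4,z_5,z_6)$ as follows:
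\[
(\delta_1,\delta_2,\delta_3)=(z_2-z_3,\,z_3-z_1,\,z_1-z_2),\qquad
(\delta'_1,\delta'_2,\delta'_3)=(z_5-z_6,\,z_6-z_4,\,z_4-z_5).
\]
The three ratios $\delta_i'/\delta_i$ agree if and only if the following quadric vanishes:
\begin{equation}\label{eq:F}
F\,\,=\,\,\delta_2\delta_1'-\delta_1\delta_2'\,\,=\,\,\sum_{i=1}^3\delta_i\,(z_{i+3}-z_i).
\end{equation}
Let $X\subset\Gm^{15}$ be the variety of difference vectors $(z_i-z_j)_{i<j\leq6}$ with $F=0$. Let $X_8\subset\Gm^{21}$ be the same variety with the free point $z_8$ added.

\begin{lemma}\label{lem:param}
Inside their tori, the affine cones over $\cG$ and $\cF$ are isomorphic to $\Gm^2\times X$ and $\Gm^3\times X_8$. Both isomorphisms and their inverses are given by signed Laurent monomials.
\end{lemma}

\begin{proof}
Put $S=\tau_1\tau_2\tau_3$. The first three binomials in \eqref{eq:linear} read $\tau_i\tau_{i+3}=S\delta_i$, so they determine $\tau_4,\tau_5,\tau_6$. The next three then read
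\[
S\,\delta_1'\delta_2\delta_3\,=\,S\,\delta_1\delta_2'\delta_3\,=\,S\,\delta_1\delta_2\delta_3'\,=\,-1 .
\]
They say that $F=0$, and they determine $\tau_3$. The trinomial in \eqref{eq:linear} equals $-SF$. The coordinates $\tau_1,\tau_2$ and $x_7$ remain free.
\end{proof}

Such isomorphisms identify tropical varieties and initial degenerations, so we may study $X$ and $X_8$. A tree $d$ gives the ultrametric $D_{ij}=\exp(d_{ij}-d_{i7}-d_{j7})$, which prescribes $|z_i-z_j|$. A \emph{node} of $D$ is a ball with at least two elements, and its \emph{children} are the maximal balls properly contained in it. The nodes are the inner vertices of $d$, rooted at the leaf $7$. An inner edge of length $\ell$ joins two nodes whose diameters have ratio $\exp(2\ell)$. Tropicalizing the proof of Lemma~\ref{lem:param}, we see that a $\Gtwo$-tree amounts to two real numbers $d_{17},d_{27}$ and an ultrametric $D$ on $\{1,\ldots,6\}$ such that
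\begin{align}
&D_{56}/D_{23}\,=\,D_{46}/D_{13}\,=\,D_{45}/D_{12},\label{eq:U1}\\
&\max\{D_{23}D_{14},\,D_{13}D_{25},\,D_{12}D_{36}\}\ \text{is attained at least twice.}\label{eq:U2}
\end{align}

Two kinds of $\Gtwo$-trees are special. The \emph{tetrahedron} $\Theta$ consists of those whose inner edges cut off the sets $2356$, $14$, $26$, $35$, with lengths $\ell_1,\ell_2,\ell_3,\ell_4\geq0$. The other two tetrahedra are its images under powers of $(1\,2\,3)(4\,5\,6)$. A $\Gtwo$-tree is \emph{cyclic} if it has exactly three inner edges, and these cut off the cherries $15,26,34$ or the cherries $16,24,35$. These snowflakes form the two open cones of type 21 in \cite{JKSV}.

The number $2$ enters through the expansion of $\delta_2/\delta_2'-\delta_1/\delta_1'$ into five terms:
\begin{equation}\label{eq:five}
\frac{F}{\delta_1'\delta_2'}\,\,=\,\,2+\frac{z_3-z_6}{z_6-z_4}+\frac{z_4-z_1}{z_6-z_4}+\frac{z_6-z_2}{z_5-z_6}+\frac{z_3-z_5}{z_5-z_6}.
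\end{equation}
For a tree in $\Theta$, the prescribed valuations of these terms are $\val(2),2\ell_1,2\ell_2,2\ell_3,2\ell_4$.

\section{Grassmannian and Flag Variety}\label{sec:main}

\begin{theorem}\label{thm:main}
Over any valued field, $\trop(\cG)$ is the set of $\Gtwo$-trees that satisfy \eqref{eq:min} for each tetrahedron containing them. The tropical flag variety $\trop(\cF)$ consists of all decorations of these trees.
\end{theorem}

\begin{theorem}\label{thm:initial}
Consider a point of $\trop(\cG)$ or $\trop(\cF)$. If its $\Gtwo$-tree is not cyclic, then the initial degeneration is smooth and irreducible. If the tree is cyclic, then it has two disjoint smooth components for $\chr\Bbbk\neq3$, and one component of multiplicity two for $\chr\Bbbk=3$. Thus the very affine parts of $\cG$ and $\cF$ are sch\"on, meaning that all initial degenerations are smooth, if and only if $\chr\Bbbk\neq3$.
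\end{theorem}

We prove the two theorems together. Fix an ultrametric $D$ on $\{1,\ldots,6\}$. All rescalings below use a fixed multiplicative section of $|\cdot|\colon\LL^*\to\RR_{>0}$. For each node $N$, and each child $N'$ with $\min N'\neq\min N$, divide $z_{\min N'}-z_{\min N}$ by the scalar whose absolute value is the diameter of $N$. These five linear forms are coordinates on the space of six points modulo translation. The \emph{initial form} of a polynomial in these coordinates is obtained by scaling its largest coefficient to a unit and reducing modulo $\mm$. This operation is multiplicative.

At a given node $N$, let $\bar z_i$ be the variable of the child that contains $i$, or zero if that child contains $\min N$. The largest coefficient of $z_i-z_j$ has absolute value $D_{ij}$, and its initial form is
\[
[ij]\,=\,\bar z_i-\bar z_j,\qquad\text{taken at the smallest node containing $i$ and $j$.}
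\]
We call the forms $[ij]$ \emph{differences}. Differences at distinct nodes involve disjoint sets of variables. Let $U\subset\Bbbk^5$ be the open set where no difference vanishes, and let $\bar F$ be the initial form of $F$.

\begin{lemma}\label{lem:initial}
The initial degeneration $\ini_D(X)$ is the subscheme of $U$ defined by $\bar F$. For every extension of $D$ to the leaf $8$, the initial degeneration of $X_8$ is an open subscheme of $\ini_D(X)\times\mathbb{A}^1$ that surjects onto $\ini_D(X)$.
\end{lemma}

\begin{proof}
Let $R$ be the $\cO$-algebra generated by the rescaled forms $z_i-z_j$ and their inverses. It is a localization of the polynomial ring in our five coordinates, and $R/\mm R$ is the domain $\Bbbk[U]$. Rescale $F$ so that it reduces to $\bar F\neq0$. By Gauss' lemma, $R/(F)$ has no $\cO$-torsion. Hence it defines the closure of the rescaled $X$ in the torus over $\cO$, whose special fiber is $\ini_D(X)$.

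The leaf $8$ contributes either a new child $\{8\}$ of an old node, or a new node with two children, one of which is $\{8\}$. In both cases we gain one variable. It does not occur in $\bar F$, and it occurs with coefficient $\pm1$ in each new difference.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:initial}]
Every point of $\trop(\cG)$ is a $\Gtwo$-tree, and \eqref{eq:min} is necessary by \eqref{eq:five}. Conversely, assume that $D$ satisfies \eqref{eq:U1}, \eqref{eq:U2}, and \eqref{eq:min} for each tetrahedron containing it. Call $D$ \emph{good} if $V(\bar F)\cap U$ is nonempty, smooth and irreducible. By Lemmas~\ref{lem:param} and~\ref{lem:initial}, it suffices to show that $D$ is good unless it is cyclic, and to compute $\bar F$ in the cyclic case. We note that $D$ is good in each of the following situations:
\begin{itemize}
\item[(A)] $\pm\bar F=\lambda_1\lambda_2-\lambda_3\lambda_4$ or $\pm\bar F=\lambda_1\lambda_2\pm\lambda_3^2$, for linearly independent differences $\lambda_i$.
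\item[(B)] $\bar F$ is a difference times a nonzero linear form that is not proportional to a difference.
\end{itemize}
Indeed, the quadric in (A) is irreducible, and its singular points satisfy $\lambda_1=0$.

Using the Weyl group, we may assume $D_{23}\leq D_{12}=D_{13}$. Set
\[
\alpha=[31],\quad\beta=[23],\quad\alpha'=[64],\quad\beta'=[56].
\]
By \eqref{eq:F} and \eqref{eq:U1}, we have $\bar F=\alpha\beta'-\beta\alpha'$ whenever this expression is nonzero. If the four forms are independent, then (A) holds. So suppose that they are dependent. We write $i\sim j$ if $i$ and $j$ lie in the same child of the node under discussion. We call $D$ \emph{aligned} if $14$, $25$ and $36$ are nodes. Aligned trees and the interior of $\Theta$ are treated last.

\smallskip\noindent\emph{Case 1: $D_{23}=D_{12}$.}
Each of the triples $123$ and $456$ occupies three children of one node. Dependence forces this to be the same node, with at least two children shared by the triples.

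Suppose that exactly two children are shared. By symmetry, they contain $2$ and $3$. If one of them contains $4$, we may assume that the other contains $6$. Then $\alpha'=\pm\beta$, the forms $\alpha,\beta,\beta'$ are independent, and (A) holds. If $2\sim5$ and $3\sim6$, then \eqref{eq:U2} fails. If $2\sim6$ and $3\sim5$, then $\bar F=-\beta(\bar z_2+\bar z_3-\bar z_1-\bar z_4)$, and (B) holds.

Suppose that three children are shared. Up to symmetry, $D$ is aligned, or its cherries are $14,26,35$, or they are $15,26,34$. In the second case $\bar F=-\beta(\bar z_2+\bar z_3-2\bar z_1)$. Here the tree lies in $\Theta$ and exactly one $\ell_i$ is zero. Hence \eqref{eq:min} forces $\val(2)=0$, so $2\neq0$ in $\Bbbk$, and (B) holds. In the third case $D$ is cyclic. Then $\alpha'=\beta$ and $\beta'=-\alpha-\beta$, so
\begin{equation}\label{eq:cyclic}
\bar F\,=\,-(\alpha^2+\alpha\beta+\beta^2).
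\end{equation}
The differences at this node are $\pm\alpha,\pm\beta,\pm(\alpha+\beta)$. For $\chr\Bbbk\neq3$ we obtain two components $\alpha=\omega\beta$, one for each primitive cube root of unity $\omega$, and they are disjoint in $U$. For $\chr\Bbbk=3$ we obtain the double hyperplane $(\alpha-\beta)^2=0$, which meets $U$.

\smallskip\noindent\emph{Case 2: $D_{23}<D_{12}$.}
Now $\alpha,\beta$ live at distinct nodes, and so do $\alpha',\beta'$. Hence dependence means that a primed form equals an unprimed form up to sign. If $\beta'=\pm\alpha$, then $D_{23}<D_{13}=D_{56}<D_{46}$, so $\beta,\alpha,\alpha'$ live at three distinct nodes and (A) holds. The case $\alpha'=\pm\beta$ is symmetric. Otherwise $\alpha'=\pm\alpha$ or $\beta'=\pm\beta$, and the ratios in \eqref{eq:U1} equal $1$. If $\beta$ and $\beta'$ live at distinct nodes, then $\bar F=\alpha(\beta'\mp\beta)$ and (B) holds.

It remains to consider the case where $\beta,\beta'$ live at the same node $N=2356$. Then $\alpha,\alpha'$ live at the top node, and $N$ is one of its children.

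Suppose that $1\not\sim4$ at the top node. Then $\alpha'\neq\pm\alpha$, so $23$ and $56$ occupy the same two children of $N$. If $2\sim5$ and $3\sim6$, then \eqref{eq:U2} fails. If $2\sim6$ and $3\sim5$, then $\bar F=-\beta(\alpha+\alpha')$, where $\alpha+\alpha'=2\bar z_2-\bar z_1-\bar z_4$. Again the tree lies in $\Theta$ with exactly one $\ell_i=0$, so $\val(2)=0$ and (B) holds.

Suppose that $1\sim4$. Then $\alpha'=\alpha$, and $\alpha\beta'-\beta\alpha'=\alpha(\bar z_3+\bar z_5-\bar z_2-\bar z_6)$, with the last factor taken at $N$. If $23$ and $56$ share no child of $N$, then (B) holds. If they share exactly one, we may assume that it contains $2$. For $2\sim5$, condition \eqref{eq:U2} fails. For $2\sim6$, the tree lies in $\Theta$ with exactly one $\ell_i=0$, and (B) holds as before. If they share two children, then $D$ is aligned or lies in the interior of $\Theta$.

\smallskip\noindent\emph{Aligned trees.}
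The second formula in \eqref{eq:F} gives $\bar F=\sum\bar\delta_i\,[i{+}3,i]$, where $\bar\delta_i$ is the initial form of $\delta_i$. The sum runs over the two or three indices that attain the maximum in \eqref{eq:U2}. The forms $[i{+}3,i]$ are variables that occur in no other difference. Thus $U=U'\times\Gm^3$, and the $\bar\delta_i$ are units on $U'$. After absorbing these units, $\bar F$ is a sum of at least two coordinates of $\Gm^3$. Hence $D$ is good.

\smallskip\noindent\emph{The interior of $\Theta$.}
The tree is binary, so $U=\Gm^5$. Up to sign, the four fractions in \eqref{eq:five} have initial forms $\beta/\alpha$, $[14]/\alpha$, $[26]/\beta$, $[35]/\beta$. Together with $\alpha$, these are coordinates on this torus. Up to a unit, $\bar F$ is the sum of the initial forms of those terms in \eqref{eq:five} that attain the minimum in \eqref{eq:min}. This is an affine-linear form with at least two terms. Hence $D$ is good.
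\end{proof}

The following cubic was found in \cite[Corollary~3.4]{JKSV}:
\begin{equation}\label{eq:cubic}
2p_{45}p_{46}p_{56}+p_{23}p_{36}p_{56}-p_{12}p_{14}p_{45}+p_{13}p_{26}p_{45}-p_{12}p_{35}p_{46}.
\end{equation}

\begin{corollary}
Over every valued field, a tropical basis for $\cG$ is given by the Pl\"ucker quadrics, the equations \eqref{eq:linear}, and the three images of \eqref{eq:cubic} under powers of $(1\,2\,3)(4\,5\,6)$. Adding the incidence relations $p_{ij}x_k-p_{ik}x_j+p_{jk}x_i$ gives a tropical basis for $\cF$.
\end{corollary}

\begin{proof}
Divide \eqref{eq:cubic} by $p_{45}p_{46}p_{56}$. By \eqref{eq:param} and the six binomials in \eqref{eq:linear}, its terms become the terms of \eqref{eq:five}, in the same order. For instance, the second term is $-p_{47}p_{36}/(p_{37}p_{46})=(z_3-z_6)/(z_6-z_4)$. Hence the cubic vanishes on $\cG$, and its tropicalization on $\Theta$ is \eqref{eq:min}. Now apply Theorem~\ref{thm:main}.
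\end{proof}

\section{Mixed Characteristic}\label{sec:mixed}

By Theorem~\ref{thm:main}, our two tropical varieties depend on $\KK$ only through $\nu=\val(2)/2\in[0,\infty]$. The values $\nu=0$ and $\nu=\infty$ give the fans in \cite[Theorems~3.1, 3.3, 4.1, 4.2]{JKSV}. In particular, the fans for characteristic zero remain correct over $\QQ_p$ for odd $p$. All other values of $\nu$ give new objects.

\begin{corollary}\label{cor:mixed}
Let $0<\nu<\infty$. Then $\trop(\cG)$ and $\trop(\cF)$ are polyhedral complexes with $266$ and $2924$ maximal cells, and they are not fans. Near the origin they agree with the fans for characteristic $2$. Their recession cones cover precisely the fans for characteristic $0$.
\end{corollary}

\begin{proof}
In each tetrahedron, condition \eqref{eq:min} defines $4+6$ maximal cells, namely
\[
\{\,\ell_i=\nu\leq\ell_j,\ell_k,\ell_l\,\}\quad\text{and}\quad\{\,0\leq\ell_i=\ell_j\leq\nu,\ell_k,\ell_l\,\},\qquad\text{where }\{i,j,k,l\}=\{1,2,3,4\}.
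\]
Near the origin only the second kind occurs, and the bound $\nu$ plays no role. The recession cones of the first kind are the four facets, and they contain those of the second kind. By \cite[Theorems~2.4 and~2.5]{JKSV}, the two Dressians have $236$ and $2594$ maximal cells apart from those over the tetrahedra. A general tree in each of our $30$ new cells is trivalent, so it has $11$ edges for the apple. This gives $236+30$ and $2594+330$ cells.
\end{proof}

\begin{corollary}
Every $\Gtwo$-tree lies in $\trop(\cG)$ for some valuation on $\QQ$. Likewise, every decorated $\Gtwo$-tree lies in $\trop(\cF)$ for some valuation on $\QQ$.
\end{corollary}

\begin{proof}
For a tree in the interior of a tetrahedron, scale the $2$-adic valuation so that $\nu=\min\ell_i$. For every other tree, take the trivial valuation.
\end{proof}

\begin{example}
The trees in $\Theta$ with $(2\ell_1,\ldots,2\ell_4)=(1,2,3,4)$ lift if and only if $\val(2)=1$. They lie in $\trop(\cG)$ over $\QQ_2$, but over no field of equal characteristic.
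\end{example}

\section{Hexagons}\label{sec:hexagons}

From now on we assume $\chr\Bbbk=0$. Let $\cH\subset\cQ^6\times\cG^6$ be the closure of the set of hexagons, that is, of cycles of six distinct points and six distinct lines. Two general flags occur as opposite flags in a unique hexagon. This defines a birational map $\psi\colon\cF^2\dashrightarrow\cH$.

\begin{theorem}\label{thm:hexagon}
There is a continuous piecewise-linear map $\trop(\psi)\colon\trop(\cF)^2\to\trop(\cH)$ with the following property. For every $v\in\trop(\cF)^2$ there is a dense open subset of $\ini_v(\cF^2)$ such that $-\val(\psi(\xi))=\trop(\psi)(v)$ for all $\xi\in\cF(\LL)^2$ over $v$ that reduce to this subset.
\end{theorem}

We recall the formulas for $\psi$ from \cite[Lemma~9.2]{JKSV}. Let $\langle\cdot,\cdot\rangle$ be the polar form of the quadric $x_1x_4+x_2x_5+x_3x_6-x_7^2$. Let $x$ be the point of one flag and $p$ the line of the other. The path from $p$ to $x$ in the hexagon consists of the point $y$, the line $f=y\wedge w$, the point $w$, and the line $g=w\wedge x$. Here $y=px$ is the contraction of $p$ with $x$, so
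\[
y_i\,=\,x_4p_{1i}+x_5p_{2i}+x_6p_{3i}+x_1p_{4i}+x_2p_{5i}+x_3p_{6i}-2x_7p_{7i},
\]
and $w$ is defined by $\langle w,\cdot\rangle=\Phi(y,x,\cdot)$. Using $\langle x,y\rangle=0$ for the last coordinate, we have
\begin{equation}\label{eq:w}
\begin{aligned}
w_1&=y_5x_6-y_6x_5-y_1x_7+y_7x_1,\qquad& w_4&=y_2x_3-y_3x_2+y_4x_7-y_7x_4,\\
w_2&=y_6x_4-y_4x_6-y_2x_7+y_7x_2,& w_5&=y_3x_1-y_1x_3+y_5x_7-y_7x_5,\\
w_3&=y_4x_5-y_5x_4-y_3x_7+y_7x_3,& w_6&=y_1x_2-y_2x_1+y_6x_7-y_7x_6,\\
w_7&=y_4x_1+y_5x_2+y_6x_3-y_7x_7.
\end{aligned}
\end{equation}
These maps are equivariant, and their targets are homogeneous. Hence no coordinate of $y,w,f,g$ vanishes identically. We regard the coordinates as functions on the affine cone.

We use two facts from nonarchimedean geometry. Let $Y$ be an irreducible sch\"on subvariety of a torus over $\LL$, and let $\phi\neq0$ be a regular function on $Y$. First, each component $Z$ of $\ini_v(Y)$ corresponds to a Shilov boundary point $\xi_Z$ of the fiber over $v$ in the Berkovich space $Y^{\rm an}$. The \emph{generic value} $\|\phi\|_Z=|\phi(\xi_Z)|$ is positive. It bounds $|\phi|$ on the points that reduce to $Z$, with equality over a dense open subset of $Z$. See \cite[Proposition~2.4.4]{Berkovich}, \cite[\S3]{BPR} and \cite[\S2]{GRW}. Second, Gubler, Rabinoff and Werner \cite{GRW} prove that the \emph{tropical skeleton}, which is the set of all $\xi_Z$ for all $v$, is closed in $Y^{\rm an}$. Their result covers any subvariety of a toric variety that meets each orbit properly or not at all.

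Thus we must show that the generic values of the coordinates of $\psi$ do not depend on the component. By Theorem~\ref{thm:initial}, $\ini_v(\cF^2)$ has one, two or four components. Four components form two Galois orbits, so that case needs a separate argument.

\begin{proposition}\label{prop:snowflakes}
Suppose that both $\Gtwo$-trees of $v\in\trop(\cF)^2$ are cyclic. Then each coordinate of $y,w,f,g$ has the same generic value on all four components of $\ini_v(\cF^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
By Kaplansky's embedding theorem \cite{Kaplansky}, the valued field $\LL$ embeds into the field of Hahn series over $\Bbbk$ with real exponents. We may assume that $\LL$ is this field. Choose an automorphism of $\Bbbk$ that swaps the primitive cube roots of unity. Acting on coefficients, it gives an automorphism $\sigma$ of $\LL$ that preserves $|\cdot|$.

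Let $\phi$ be a coordinate of $\psi$. If neither tree of $v$ is cyclic, then there is only one component $Z$. If exactly one is cyclic, then $\sigma$ swaps the two components, by \eqref{eq:cyclic}. Since $\phi$ has rational coefficients, the two generic values agree. If both are cyclic, then Proposition~\ref{prop:snowflakes} applies. So $\|\phi\|_v:=\|\phi\|_Z$ is always well defined. We take the numbers $\log\|\phi\|_v$ as the coordinates of $\trop(\psi)(v)$. This is the tropicalization of $\psi(\xi)$ for generic $\xi$, so it lies in $\trop(\cH)$.

Since $\|\phi\|_v$ is the maximum of $|\phi|$ on the fiber, the function $\log\|\phi\|_v$ describes the upper boundary of the tropicalized graph of $\phi$. That is a polyhedral fan, so the function is piecewise linear. For continuity, let $v_n\to v$, and choose Shilov points $\xi_n$ over $v_n$. Tropicalization is proper on $Y^{\rm an}$ and the tropical skeleton is closed. Hence the $\xi_n$ stay in a compact set, and each accumulation point is a Shilov point over $v$. Therefore $\|\phi\|_{v_n}\to\|\phi\|_v$.
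\end{proof}

We do not know whether Theorem~\ref{thm:hexagon} holds in every positive residue characteristic. The proof of Proposition~\ref{prop:snowflakes} uses that certain integers are units.

\section{Pairs of Snowflakes}\label{sec:snowflakes}

This section proves Proposition~\ref{prop:snowflakes}, with $\LL$ and $\sigma$ as above. Let $\phi(x,p)$ be a coordinate of $y,w,f$ or $g$. We may rescale $x$ and $p$, and we may act on both flags by $T$ or by the Weyl group. These operations permute the $\phi$ and multiply $|\phi|$ by factors that do not depend on the component. The sign $\equiv$ denotes congruence modulo $\mm$, and $\omega$ is a primitive cube root of unity.

We may assume that the cherries of $p$ are $15,26,34$. Normalize so that $z_1=0$, $z_2=1$ and $p_{17}=p_{57}=1$. Put $(\epsilon_1,\epsilon_2,\epsilon_3)=(z_5-z_1,\,z_6-z_2,\,z_4-z_3)\in\mm^3$. Modulo the $\epsilon_i$, we have $F=-(z_3^2-z_3+1)$. By Hensel's lemma, on each component, $z_3$ is a power series in the $\epsilon_i$ over $\QQ(\omega)$ whose constant term is a primitive sixth root of unity. For the flag containing $x$, we use the analogous parameters $\epsilon_1',\epsilon_2',\epsilon_3'$, together with $\tau_1',\tau_2'$ and $\eta=z_8'-z_j'$. Here $j\leq6$ is chosen so that the apple is attached to the path from $j$ to $7$.

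On each component $Z$, the function $\phi$ becomes a power series over $\QQ(\omega)$ in the $\epsilon_i,\epsilon_i'$, whose coefficients are Laurent polynomials of bounded degree in $\tau_1',\tau_2',\eta$. The residues of the nine rescaled parameters are algebraically independent on $Z$. Hence $\|\phi\|_Z$ is the largest absolute value of a monomial in this series. It depends continuously on the valuations of the nine parameters. \emph{We may therefore assume that these valuations are linearly independent over $\QQ$.} Then one monomial is strictly largest, so $|\phi|=\|\phi\|_Z$ at every point that reduces to $Z$.

The numbers $|x_i|$ are now distinct. Since $x\in\cQ$, the largest is not $|x_7|$. The permutations $(1\,2\,3)(4\,5\,6)$ and $(1\,5)(2\,4)(3\,6)$ preserve the cherries of $p$, and they generate a transitive group on $\{1,\ldots,6\}$. They preserve the independence assumption, as they change the nine valuations by an invertible rational linear map. So we may also assume that $|x_2|$ is the largest.

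Fix such $x$ and $p$, and put $\bar p=\sigma(p)$. This line lies on the other component. We call a polynomial $\phi$ \emph{stable} if $|\phi(x,p)|=|\phi(x,\bar p)|$. Since $\sigma$ changes the components of both flags, it suffices to prove that all coordinates of $y,w,f,g$ are stable. The basic source of stability is this: \emph{a polynomial in $x$ times a polynomial in $p$ with rational coefficients is stable.}

\begin{lemma}\label{lem:facts}
Put $h_i=p_{i,i+3}$ and $m_i=x_ix_{i+3}/x_7^2$. The following hold, and likewise for $\bar p$.
\begin{itemize}
\item[(a)] We have $p_{15},p_{26},p_{34}\in\mm$, and all other $p_{ij}$ are units. Modulo $\mm$, the vector $(h_1,h_2,h_3)$ is proportional to $(1,\omega,\omega^2)$ or $(1,\omega^2,\omega)$.
\item[(b)] If a Laurent monomial of degree zero in $x$ is a unit, then its residue is a root of unity.
\item[(c)] Either $|m_1|=|m_2|=|m_3|>1$, or one $m_i$ is $\equiv1$ and the other two lie in $\mm$.
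\item[(d)] Consider two polynomials in $\QQ[x,p]$ that are homogeneous in $x$, with the same degree but different $T$-weights in $x$. Their absolute values at $(x,p)$ differ, unless both are zero.
\end{itemize}
\end{lemma}

\begin{proof}
If $i,j$ lie in different cherries, then $z_i-z_j$ is congruent to a sixth root of unity. By the proof of Lemma~\ref{lem:param}, all $\tau_i$ are units, and $h_i=S\delta_i(z_i-z_{i+3})$. With $\zeta$ the residue of $z_3$, this gives $(h_1,h_2,h_3)\equiv-S\,(1,-\zeta,-\zeta^{-1})$, which proves (a). By \eqref{eq:param}, the leading term of $x_i/x_7$ is a root of unity times a monomial in the parameters. Independence gives (b). Next, $|m_i|=|z_i'-z_8'|\,|z_{i+3}'-z_8'|$, and $|\eta|\neq1$. If $|\eta|>1$, then all $|m_i|$ equal $|\eta|^2$. If $|\eta|<1$, then $z_8'$ is close to the two leaves of a cherry, so two of the $m_i$ lie in $\mm$. Since $m_1+m_2+m_3=1$, this proves (c). Finally, the weight in $x$ records the exponents of $\tau_1'$ and $\tau_2'$, which gives (d).
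\end{proof}

We split each $\phi$ into \emph{pieces} according to the $T$-weight in $x$, or equivalently in $p$. By (d), $|\phi|$ is the largest absolute value of a piece. So $\phi$ is stable if each piece is stable, or is bounded in absolute value by a stable piece at both $p$ and $\bar p$. The $h_i$ have weight zero. Every other $p_{ij}$ has a root as its weight, and by \eqref{eq:linear} this root determines $p_{ij}$ up to sign. The long roots are $15,26,34$ and their opposites $24,35,16$.

\begin{lemma}
The coordinates of $y$, $w$ and $g$ are stable.
\end{lemma}

\begin{proof}
These polynomials are linear in $p$. Each piece is a multiple of a single $p_{ij}$, and hence stable, except for the piece that involves $h_1,h_2,h_3$. We examine that piece. In $y_i$ it has at most one term. In $w_1$ it is $(h_2-h_3)x_5x_6+h_1x_1x_7$. The residue of $(h_2-h_3)/h_1$ is $\pm\sqrt{-3}$, which is not a root of unity. By (b), the two summands do not cancel, so the piece is stable. The same applies to $w_2,\ldots,w_6$.

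In $w_7$ the piece is $x_7^2\sum h_im_i$. In the second case of (c), one summand dominates. In the first case, consider the stable pieces $p_{16}x_3x_4$, $p_{24}x_1x_5$ and $p_{35}x_2x_6$. Their product has absolute value $|x_7^2m_1|^3$, so one of them bounds our piece.

We turn to $g=g(x,p)$. Let $E\subset\wedge^2\LL^7$ be the subspace \eqref{eq:linear}. This is the adjoint representation, so it is irreducible and spanned by $\cG$. The pairing on $E$ induced by $\langle\cdot,\cdot\rangle$ is nondegenerate, and $\langle g(x,P),P'\rangle=-\Phi(Px,x,P'x)$ is skew-symmetric in $P,P'\in E$. A coordinate of $g$ has the form $\langle g(x,p),P'\rangle$ for a fixed $P'\in E$. It therefore equals $-\langle Y,p\rangle$, where $Y=g(x,P')$. The bivector $Y$ is decomposable, lies in $E$, and does not depend on $p$. Up to nonzero rational factors, the pieces are the products of coordinates of $Y$ and $p$ with opposite roots, and the sum $Y_{14}h_1+Y_{25}h_2+Y_{36}h_3$.

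Put $M=\max|Y_{i,i+3}|$. If the sum has absolute value $M$ at both $p$ and $\bar p$, then we are done. Otherwise, (a) and $Y_{14}+Y_{25}+Y_{36}=0$ force $|Y_{14}|=|Y_{25}|=|Y_{36}|=M>0$. Suppose that all other pieces have absolute value less than $M$. By (a), the same then holds for $Y_{15},Y_{26},Y_{34}$ and for the coordinates of $Y$ with short roots. Consider the Pl\"ucker relations
\[
Y_{16}Y_{25}=Y_{15}Y_{26}-Y_{12}Y_{56}\qquad\text{and}\qquad Y_{14}Y_{36}=Y_{13}Y_{46}+Y_{16}Y_{34}.
\]
The first gives $|Y_{16}|<M$, and then the second gives $M^2<M^2$. This contradiction shows that a stable piece bounds the sum.
\end{proof}

\begin{lemma}
The coordinates of $f=y\wedge w$ are stable.
\end{lemma}

\begin{proof}
We work in the chart
\[
x=(e,1,r,s,b,t,c),\qquad b=c^2-se-rt,\qquad s,t,c,r,e\in\mm.
\]
The pieces are the homogeneous parts for the bigrading in which $s,t,c,r,e$ have bidegrees $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(1,2)$. We say that bidegree $(i,j)$ has \emph{level} $j$. Each $f_{kl}$ is a polynomial in $s,t,c,r,e$ with coefficients in $\mathbb{Z}[p]\subset\cO$. Each single term is stable. Hence a sum of terms is stable if its largest terms do not cancel at $p$ or at $\bar p$. By (d), the largest terms have a common bidegree. A term is never largest if its monomial is a proper multiple of a monomial that occurs in the sum with a unit coefficient. We set $\rho=\max(|t|,|c|,|r|)$, and we note that $|e|\neq\rho^2$ by (d).

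Some pieces are stable for weight reasons. Give the indices $1,5$ degree $1$, the indices $2,4$ degree $-1$, and the others degree $0$. This grading comes from $T$, and a cubic monomial in $x$ of level $j$ has degree $j-3$. The only Pl\"ucker coordinate of degree $2$ is $p_{15}$. So a quadratic monomial in $p$ of degree at least $3$ is divisible by $p_{15}$, and its weight determines it up to sign. The corresponding piece is stable. We argue in the same way with $3,5$ and $2,6$ in place of $1,5$ and $2,4$, and with $i$ in place of $j$. This yields the following stable pieces:
\begin{equation}\label{eq:safe}
j\leq1\ \text{ in } f_{13},f_{16},f_{17},f_{35};\qquad j\leq2\ \text{ in } f_{15};\qquad i\leq2\ \text{ in } f_{35}.
\end{equation}

We have $p_{17}=p_{57}=p_{13}=p_{56}=1$. The Pl\"ucker relations for $1567$, $1357$ and $1457$ give $p_{16}\equiv1$, $p_{35}\equiv-1$ and $p_{45}\equiv-h_1$. Reduce all coefficients modulo $\mm$, and put $L=2c-t-r$ and $u=1+s$. The part of lowest level is then $L$ for $y_1,y_5$, and it is $u$ for $y_3,y_6,y_7$. By \eqref{eq:w}, the parts of lowest level in the coordinates of $w$ are
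\begin{equation}\label{eq:lowest}
\begin{gathered}
w_1\colon\ L(t-c)+u(e-b),\qquad w_5\colon\ L(c-r)+u(e-b),\qquad w_2\colon\ u^2,\qquad w_4\colon\ -u^2,\\
w_3\colon\ u(r-c)-sL,\qquad w_6\colon\ L+u(c-t),\qquad w_7\colon\ L+u(r-c).
\end{gathered}
\end{equation}
These hold for both $p$ and $\bar p$. By \eqref{eq:linear}, there are $15$ coordinates $f_{kl}=y_kw_l-y_lw_k$ to check.

\smallskip\noindent\emph{The coordinates $23,26,27,34,24$.}
The first four have constant term $\equiv-1$. The constant term of $f_{24}$ is $\equiv p_{25}+p_{45}\equiv h_2-h_1$. All five are units.

\smallskip\noindent\emph{The coordinates $12,45,14,25,36$.}
Their terms linear in $t,c,r$ reduce to $L,L,-L,-L,2L$. So a largest term has monomial $t$, $c$, $r$ or $s^me^n$. These have distinct bidegrees, so there is no cancellation.

\smallskip\noindent\emph{The coordinates $13,16,17$.}
By \eqref{eq:safe}, we need only consider the terms of level at least $2$. By \eqref{eq:lowest}, the terms of level $2$ that do not involve $s$ reduce to
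\begin{align*}
f_{13}\colon&\quad t^2+c^2-r^2-2tc+2cr-rt-e,\\
f_{16}\colon&\quad 3t^2+9c^2+r^2-10tc-6cr+3rt-e,\\
f_{17}\colon&\quad 2t^2+5c^2-6tc-2cr+rt-e.
\end{align*}
In $f_{13}$ and $f_{16}$ there is a unique largest term, with monomial $e$, $t^2$, $c^2$ or $r^2$. In $f_{17}$ we use $|tc|<\max(|t|^2,|c|^2)$. A largest term thus has monomial $e$, $t^2$, $c^2$, $rt$, $cr$, or $s^mr^n$ with $n\geq2$. Among these, only $c^2$ and $rt$ share a bidegree. By (c), there is no cancellation in $5c^2+rt=c^2(5+m_3)$.

\smallskip\noindent\emph{The coordinate $35$.}
The part of level $2$ reduces to $2uL(c-r)+u^2(e-b)+sL^2$. Here $r^2$ has coefficient $2$, and the first three pieces are
\begin{align*}
(1,2)\colon&\quad e-2tc+st^2,\\
(2,2)\colon&\quad 3(c^2+rt+se-2stc)\,=\,3(2c^2-2stc-b),\\
(3,2)\colon&\quad -6cr+8sc^2+4srt+s^2e-2sb.
\end{align*}
Among the terms of level at least $2$, a largest one has monomial $e$, $tc$, $st^2$, $c^2$, $rt$, $cr$, $r^2$ or $t^n$. By (c), there is no cancellation in $c^2+rt$. So we are done unless cancellation occurs in $e-2tc+st^2$. The number $2$ is not a root of unity, and it is a sum of two roots of unity only as $1+1$. By (b), this leaves two cases.

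In the first case, $|e|=|st^2|>|tc|$. Then $|c|<|st|$ and $|m_1|=|se/c^2|>1$. By (c), $|rt|=|b|=|st|^2$. Hence every monomial of bidegree $(i,j)$ is bounded by $|s^it^j|$, and the stable piece $(2,2)$ has absolute value $|st|^2$. It bounds all pieces with $i\geq3$ and $j\geq2$. The other pieces are stable by \eqref{eq:safe}.

In the second case, $e/(tc)\equiv st/c\equiv1$. Then $m_1\equiv1$, and (c) gives $|rt|,|b|<|st|^2$. Again every monomial of bidegree $(i,j)$ is bounded by $|s^it^j|$. The piece $(3,2)$ divided by $s^3t^2$ is $\equiv9$. So this piece is stable, and it bounds all pieces with $i\geq3$ and $j\geq2$. We conclude by \eqref{eq:safe} as before.

\smallskip\noindent\emph{The coordinate $15$.}
We claim that the following identity holds on $\cQ\times\cG$:
\begin{equation}\label{eq:pencil}
p_{16}f_{15}\,=\,y_1^3+p_{15}f_{16}.
\end{equation}
Since $y$ lies on $p$, we have $p_{16}f_{15}-p_{15}f_{16}=-y_1A$ with $A=p_{15}w_6-p_{16}w_5+p_{56}w_1$. Substitute \eqref{eq:w} into $A$. By \eqref{eq:linear} and the incidence relations for $y\in p$, the coefficients of $x_2,\ldots,x_7$ are $y_1$ times $p_{15},p_{16},0,p_{12},p_{13},-2p_{17}$. The coefficient of $x_1$ is $p_{17}y_7-p_{15}y_2-p_{16}y_3$. The line $p$ is isotropic, so $py=0$. The first coordinate of this equation, together with the incidence relation for $567$, shows that this coefficient is $y_1p_{14}$. Hence $A=-y_1^2$, and \eqref{eq:pencil} follows.

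Write $y_1=\tilde y-p_{15}$, where $\tilde y=2c-t-p_{16}r-p_{14}e-p_{12}b$. All terms of $\tilde y$ have positive level, and $|\tilde y|=\max(\rho,|e|)$. By \eqref{eq:pencil}, the part of level at least $3$ in $p_{16}f_{15}$ equals $\tilde y^3+p_{15}R$, where $R$ is an $\cO$-linear combination of monomials of level at least $3$. The remaining pieces are stable by \eqref{eq:safe}.

If $|e|<\rho^2$, then $|R|\leq\rho^3$, so $|\tilde y^3+p_{15}R|=\rho^3$ at both $p$ and $\bar p$. If $|e|>\rho^2$, then $|R|<|e|$. In that case the piece $(1,2)$ of $f_{16}$ has absolute value $|e|$. The piece $(1,2)$ of $y_1^3$ comes from $3p_{15}^2\tilde y-3p_{15}\tilde y^2$, so it is smaller than $|p_{15}e|$. By \eqref{eq:pencil}, the stable piece $(1,2)$ of $f_{15}$ has absolute value $|p_{15}e|>|p_{15}R|$. Thus $|f_{15}|$ is the maximum of $|\tilde y|^3$ and the absolute values of the pieces of level at most $2$. In both cases $f_{15}$ is stable.
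\end{proof}

The last two lemmas prove Proposition~\ref{prop:snowflakes}, and this completes the proof of Theorem~\ref{thm:hexagon}.

\end{document}
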